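\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,url}

\newcommand{\CC}{\mathit{CC}}
\newcommand{\CCC}{\mathit{CCC}}
\newcommand{\KK}{\mathit{KK}}
\newcommand{\KKK}{\mathit{KKK}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Relating plain and prefix Kolmogorov complexity\\ with Kraft's inequality alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solovay proved that plain complexity $C$ and prefix complexity $K$ satisfy
\begin{align*}
 K(x) &= C(x) + \CC(x) + O(\CCC(x))\,,\\
 C(x) &= K(x) - \KK(x) + O(\KKK(x))\,,
\end{align*}
where repeated letters stand for iteration. Bauwens~\cite{Bauwens} obtained the second formula
from symmetry of information and then deduced the first.

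We obtain both at once from a cycle of four inequalities. The proof uses only
Kraft's inequality and concatenation of programs. It needs no symmetry of information,
no coding theorem and no conditional complexity.

Independently, we shorten the proof of Bauwens's theorem that
in a $3$-random sequence, plain complexity is infinitely often maximal at lengths where
prefix complexity is not.
\end{abstract}

\section{Introduction}

The \emph{plain} complexity $C(x)$ of a binary string $x$ is the length of its shortest program
on an optimal machine. If only machines with a prefix-free set of halting programs are allowed,
one obtains the \emph{prefix} complexity $K(x)$. A plain program can be made self-delimiting by
announcing its length, so $K(x)$ exceeds $C(x)$ by at most roughly the complexity of that length.
Solovay~\cite{Solovay} discovered that this price is paid for every $x$.
The two formulas in the abstract make this precise.

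\bigskip

Solovay's argument was shortened by Miller~\cite{Miller}; see also~\cite[Section 4.2]{DH}.
The simplest earlier proof that we know is due to Bauwens~\cite[Section 3]{Bauwens}.
It rests on two theorems of Levin: the formula $C(x)=K(x|C(x))+O(1)$, and symmetry of information,
\[
 K(x,y)=K(x)+K(y|x,K(x))+O(1)\,.
\]
The latter rests in turn on the coding theorem, and hence on an on-line construction of prefix codes.
These tools give the second formula. The first is then derived in a separate stage, in which the
second is applied to both $x$ and $K(x)$, then $\CC(x)$ is compared with $\KK(x)$, and finally
$\KKK(x)$ is compared with $\CCC(x)$.

Our main purpose is to remove both the tools and the separate stage. From the position of a shortest
program for $x$ among the halting programs of its length, we read off a number $e$.
In the cyclic list
\[
 K(x)-C(x),\qquad \CC(x),\qquad \KK(x),\qquad e\,,
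\]
each number is at most the next one plus the complexity of a member of the list.
So all four are close, and this gives both formulas. Each step of the cycle is proved by writing
down a program. The only counting is the observation that a sum bounded by $1$ has at most $2^e$
terms of size at least $2^{-e}$.

The ingredients have a history. Describing an object by the index of a large class and its index
inside that class is the idea of the Kolmogorov--Levin theorem~\cite{ZL}.
Our count is a crude substitute for the known bound $2^{k-K(k)+O(1)}$ on the number of strings of
prefix complexity at most $k$, which underlies the classical proof (see~\cite{DH}).
Recovering a parameter from the length of a plain program, and absorbing a term $O(\log \Delta)$ in $\Delta$,
are standard devices, used for example in~\cite{BSadd,Bauwens}. What we add is the observation that
the crude count suffices, and the cycle that treats all error terms in one step.

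\bigskip

Plain and prefix complexity can also disagree. Solovay found strings whose plain complexity is
maximal for their length while their prefix complexity is not. Answering a question of Bienvenu,
Bauwens~\cite[Section 6]{Bauwens} found such strings among the initial segments of every $3$-random
sequence. This is the longest proof in~\cite{Bauwens}, and as a supplement we replace it by an
averaging argument. We do not treat the results of~\cite{Bauwens} on infinitely often trivial
sequences and on randomness tests.

\bigskip

Section~\ref{sec:pre} proves the elementary facts that we use. Section~\ref{sec:relating}
contains the whole proof of Solovay's formulas. Section~\ref{sec:contrasting}, on $3$-random sequences,
is independent of it.

\section{Prerequisites}\label{sec:pre}

Let $U$ be the optimal prefix machine that defines $K$. An integer $n\ge0$ is identified with the
string $0^n$, and its negative with $1^n$. Logarithms are binary.
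As usual, $O(\cdot)$ allows an additive constant.

The halting programs of $U$ are prefixes of disjoint sets of infinite sequences. Adding the measures
of these sets gives \emph{Kraft's inequality}
\[
 \sum_{p\,:\,U(p)\text{ halts}} 2^{-|p|}\le 1\,.
\]
If $U(p)$ halts, then a concatenation $pw$ can be split into $p$ and $w$: run $U$ on all its prefixes
in parallel, and exactly one will halt. This has three familiar consequences.

\begin{itemize}
\item[(a)] \emph{If a fixed algorithm computes $z$ from an integer $a$ and a string $w$, then
\[
 C(z)\le |w|+K(a)+O(1)\,.
\]
If $|w|=a$, the same bound holds for $K(z)$.}

Use the program $pw$, where $p$ is a shortest $U$-program for $a$.
For the second claim, note that the strings $pw$ with $|w|=U(p)$ form a prefix-free set.

\item[(b)] $K(z)\le C(z)+K(C(z))+O(1)$.

Apply (a) to a shortest plain program $w$ for $z$, with $a=|w|$.

\item[(c)] \emph{$K(b)\le K(a)+2\log(|b-a|+1)+O(1)$ for all integers $a,b$.}

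To a shortest $U$-program for $a$, append the sign of $b-a$, the binary digits of $|b-a|$ each written twice,
and the end marker $01$.
\end{itemize}
In particular, (b) and the case $a=0$ of (c) give $K(z)=O(C(z))$.

\section{Relating plain and prefix complexity by a cycle of inequalities}\label{sec:relating}

We write $\CC(x)=C(C(x))$, $\KKK(x)=K(K(K(x)))$, and so on.

\begin{theorem}[Solovay~\cite{Solovay}]\label{th:main}
For all strings $x$,
\begin{align*}
 K(x) &= C(x) + \CC(x) + O(\CCC(x))\,,\\
 C(x) &= K(x) - \KK(x) + O(\KKK(x))\,.
\end{align*}
\end{theorem}

If few programs of length $K(x)$ halt, then $x$ has a short plain description.
If many halt, then their length is exceptional, and it has a short description itself.
The lemma expresses this trade-off.

\begin{lemma}\label{lem:split}
For every $x$ there is an integer $e\ge0$ such that
\[
 C(x)\le K(x)-e+K(e)+O(1) \qquad\text{and}\qquad \KK(x)\le e+K(e)+O(1)\,.
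\]
\end{lemma}

\begin{proof}
Let $k=K(x)$. In a fixed enumeration of the halting programs of $U$, suppose that the $i$-th program of
length $k$ outputs $x$. Here $1\le i\le 2^k$. Write $i$ in binary as $1u$, and let $e=k-|u|\ge 0$.
From $e$ and $u$ we compute $k=e+|u|$ and $i$, and hence $x$. By (a), this gives the first inequality.

Call a length $m$ \emph{heavy} if at least $2^{m-e}$ programs of length $m$ halt.
The length $k$ is heavy, since $i\ge2^{k-e}$. Each heavy length contributes at least $2^{-e}$ to
Kraft's sum, so there are at most $2^e$ of them, and given $e$ they can be enumerated.
Thus $k$ is computed from $e$ and an index of exactly $e$ bits. By (a), this gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $d=K(x)-C(x)$ and take $e$ from the lemma. Up to additive constants,
\begin{align}
 d      &\le \CC(x)+K(\CC(x))\,, \label{eq:1}\\
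 \CC(x) &\le \KK(x)+K(d)\,,      \label{eq:2}\\
 \KK(x) &\le e+K(e)\,,           \label{eq:3}\\
 e      &\le d+K(e)\,.           \label{eq:4}
\end{align}
Indeed, \eqref{eq:1} is (b) applied to $x$ and then to $C(x)$. Inequality~\eqref{eq:2} holds by (a), because
$C(x)=K(x)-d$ is computed from $d$ and a shortest $U$-program for $K(x)$. The last two are the lemma.

Let $\Delta$ be the difference between the largest and the smallest of the numbers $d$, $\CC(x)$, $\KK(x)$, $e$,
and let $a$ be any one of these four numbers. By (c), the last term in each of \eqref{eq:1}--\eqref{eq:4}
is at most $K(a)+2\log(\Delta+1)+O(1)$. The cycle leads from the largest number to the smallest
in at most three steps, so
\[
 \Delta\;\le\; 3K(a)+6\log(\Delta+1)+O(1)\;\le\; 3K(a)+\Delta/2+O(1)\,.
\]
Hence $d=a+O(K(a))$. For $a=\KK(x)$ this is the second formula. For $a=\CC(x)$ it is the first,
since $K(a)=O(C(a))$.
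\end{proof}

\begin{remark}
The first formula holds with leading constant $1$ in the error term.
The $e$-bit index in the proof of Lemma~\ref{lem:split} determines $e$ by its length, and so it determines $k-e$.
Since $C(x)=(k-e)+(e-d)$, fact (a) gives $\CC(x)\le e+O(\log(\Delta+1))$.
Combining this with \eqref{eq:4}, \eqref{eq:1} and (c), we get $|d-\CC(x)|\le K(\CC(x))+O(\log(\Delta+1))$.
By (b) and $\Delta=O(\CCC(x))$,
\[
 |K(x)-C(x)-\CC(x)|\le \CCC(x)+O\bigl(\log(\CCC(x)+1)\bigr)\,.
\]
\end{remark}

\section{Contrasting the two complexities in $3$-random sequences}\label{sec:contrasting}

A sequence is \emph{$3$-random} if it is Martin-L\"of random relative to $\mathbf{0''}$.
That is, it lies outside $\bigcap_c O_c$ whenever the sets $O_c$ are effectively open relative to $\mathbf{0''}$,
uniformly in $c$, and have measure $O(2^{-c})$.

\begin{theorem}[Bauwens~\cite{Bauwens}]\label{th:3random}
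If $\omega$ is $3$-random, then for some constant $c$, infinitely many $j$ satisfy both
\[
 C(\omega_1\dots\omega_j)\ge j-c \qquad\text{and}\qquad
 K(\omega_1\dots\omega_j)\le j+K(j)-\log\log j+c\,.
\]
\end{theorem}

We keep Bauwens's idea of storing the first bits of $\omega$ in the length $j$, masked by a key.
The key is found by the game strategy of Bauwens and Shen~\cite[Section 1]{BScomp}, who follow Kalinina.
They use that strategy to prove a tight form of G\'acs's theorem on the complexity of complexity,
and \cite{Bauwens} combines that theorem with symmetry of information and the relativized
characterization of $2$-randomness by plain complexity. We apply the strategy directly to two
averages, and then none of these three results is needed. The one result we cite is the following.

\begin{theorem*}[Kraft--Chaitin, see~\cite{Chaitin,DH}]
If a computably enumerable set of pairs $(z,t)$, with $t$ a natural number, satisfies $\sum 2^{-t}<\infty$,
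then $K(z)\le t+O(1)$ for all its pairs.
\end{theorem*}

\begin{proof}[Proof of Theorem~\ref{th:3random}]
Fix $\ell\ge1$ and let $L=2^\ell$. The \emph{blocks} are the intervals $B_i=\{iL,\dots,iL+L-1\}$
for $4^L\le i<2\cdot4^L$. All blocks are disjoint, also for different $\ell$.
The \emph{keys} are the integers $t$ with $L\le t<2L$. Reading $\omega_1\dots\omega_\ell$ as a binary
number, let $j_{i,t}(\omega)$ be the element of $B_i$ congruent to $t+\omega_1\dots\omega_\ell$ modulo $L$.
It is uniformly distributed in $B_i$ if $t$ is fixed and $\omega$ is uniform,
and also if $\omega$ is fixed and $t$ is uniform.

\medskip
\textbf{Two averages.}
Let $g_j(\omega)=2^{(j-C(\omega_1\dots\omega_j))/2}$, and let $\E$ denote expectation over uniform~$\omega$.
The quantities
\[
 G(i,t)=\E\, g_{j_{i,t}(\omega)}(\omega) \qquad\text{and}\qquad W(i)=\sum_{j\in B_i}2^{-K(j)}
 = \E\,2^{\ell-K(j_{i,t}(\omega))}
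\]
are lower semicomputable, uniformly in $\ell,i,t$.
For fixed $j$, the event $C(\omega_1\dots\omega_j)=j-r$ has probability at most $2^{-r}$, so
$\E\,g_j\le1+\sum_{r\ge1}2^{-r/2}<4$.
The average of $G(i,t)$ over all keys equals the average of $\E\,g_j$ over $j\in B_i$.
Hence every block has a key with $G(i,t)\le4$.

\medskip
\textbf{Choice of the block and the key.}
Start in the first block with the largest key. At a pair $(i,t)$, wait until one of the following
inequalities is observed.
\begin{itemize}
 \item If $G(i,t)>4$, decrease $t$ by one.
 \item If $W(i)>2^{-t}$, abandon the block and go to the next one, again with the largest key.
\end{itemize}
We never run out of keys, by the previous paragraph. We never run out of blocks,
because each abandoned block has $W(i)>4^{-L}$, while $\sum_j2^{-K(j)}\le1$.
So the search comes to rest at a \emph{final} pair, which is computable from $\ell$ with oracle $\mathbf{0'}$
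and satisfies
\begin{equation}\label{eq:final}
 G(i,t)\le4 \qquad\text{and}\qquad W(i)\le2^{-t}\,.
\end{equation}

Within a block, the sum of $2^{-t}$ over the visited keys is less than twice its last term.
Thus it is less than $2W(i)$ in an abandoned block and less than $2\cdot2^{-L}$ in a final one.
The total over all $\ell$ is finite, so the Kraft--Chaitin theorem gives $K(\ell,i,t)\le t+O(1)$
for all visited triples. A prefix machine that has read a program for $(\ell,i,t)$ can read
$\omega_1\dots\omega_\ell$, compute $j=j_{i,t}(\omega)$, and read $j-\ell$ more bits.
Therefore, for the final pair, every $\omega$ and $j=j_{i,t}(\omega)$,
\begin{equation}\label{eq:short}
 K(\omega_1\dots\omega_j)\le t+j+O(1)\,.
\end{equation}

\medskip
\textbf{The test.}
Let $V_{\ell,c}$ be the set of $\omega$ for which the final pair and $j=j_{i,t}(\omega)$ satisfy
\[
 C(\omega_1\dots\omega_j)<j-2c \qquad\text{or}\qquad K(j)<t+\ell-c\,.
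\]
This is a clopen set, computable from $\ell$ and $c$ with oracle $\mathbf{0'}$.
By \eqref{eq:final} and Markov's inequality, its measure is at most $5\cdot2^{-c}$.
For $\omega\notin V_{\ell,c}$, inequality~\eqref{eq:short} gives
\[
 C(\omega_1\dots\omega_j)\ge j-2c \qquad\text{and}\qquad K(\omega_1\dots\omega_j)\le j+K(j)-\ell+c+O(1)\,.
\]
Moreover $4^L\le j<8^L$, so $j$ tends to infinity with $\ell$, and $\log\log j\le\ell+2$.
It remains to show that for a $3$-random $\omega$ there is a $c$ such that
$\omega\notin V_{\ell,c}$ for infinitely many $\ell$.

This is a standard covering argument (compare~\cite{BMSV}). For fixed $c$, the sets
$P_N=\bigcap_{\ell\ge N}V_{\ell,c}$, $N\ge1$, increase with $N$, so their union has measure at most $5\cdot2^{-c}$.
The measures of the finite intersections $\bigcap_{N\le\ell\le M}V_{\ell,c}$ form a non-increasing
$\mathbf{0'}$-computable sequence of rationals. With $\mathbf{0''}$ we find an $M$ after which this sequence
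drops by at most $2^{-c-N}$ in total. Call the corresponding intersection $Q_N$.
Then $O_c=\bigcup_NQ_N$ contains every $P_N$, has measure at most $6\cdot2^{-c}$,
and is effectively open relative to $\mathbf{0''}$, uniformly in $c$.
A $3$-random $\omega$ lies outside some $O_c$. For this $c$ it lies in no $P_N$, as required.
\end{proof}

\end{document}
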